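\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}
\usepackage[all]{xy}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\db}{\bar{\partial}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Sch}{\mathbb{S}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cE}{\mathcal{E}}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\rank}{rank}

\begin{document}

\title[Dolbeault classes on Calabi--Yau manifolds]{Deformations of Dolbeault cohomology classes on Calabi--Yau manifolds}
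\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the holomorphic tensor bundles $E$ and the degrees $q$ for which the classes in $H^q(X,E)$ have unobstructed deformations on every Calabi--Yau manifold $X$ of a given dimension $n\geq 3$. For irreducible $E$, this happens exactly when $E$ is a bundle of $p$-forms or $q\in\{0,n-1,n\}$. Hence, for irreducible $E$ and $0<q<n$, the Hodge numbers are the only deformation invariants among the numbers $\dim H^q(X,E)$. On hyperk\"ahler manifolds, by contrast, all classes are unobstructed. We also extend Xia's completeness theorem from canonical to arbitrary deformations, and answer his question on the role of the Hermitian metric.

\vskip10pt
\noindent
{\bf MSC Classification (2020):} 32G05, 32L10, 14J32, 53C26
\end{abstract}
\maketitle

\tableofcontents

\section{Introduction}

It has been known since the work of Kodaira--Spencer~\cite{KS58} and Grauert~\cite{Gra60} that the dimension of a cohomology group can drop under a small deformation of a compact complex manifold. The drop is caused by classes which fail to extend to the nearby fibers. The obstructions to such extensions were studied by Griffiths~\cite{Gri65}, and later by Ye~\cite{Ye08} and Chan--Suen~\cite{CS19}.

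In \cite{Xia22}, Xia gave this problem the form of a Kuranishi theory. Let $\pi:(\cX,X)\to(B,0)$ be a small deformation of a compact complex manifold $X$ of dimension $n$, with Beltrami differentials $\phi(t)$, and let $E$ be a holomorphic tensor bundle. The Dolbeault complex of the corresponding bundle $E_t$ on $X_t$ is isomorphic to
\[
\big(A^{0,\bullet}(X,E),\ \db_{\phi(t)}\big),\qquad \db_{\phi(t)}=\db-\langle\phi(t)|,
\]
where $\langle\phi|$ is the Lie derivative along $\phi$. A \emph{deformation} of a $\db$-closed form $y$, or of its class, on a complex subspace $T\subseteq B$ through $0$ is a holomorphic family $\sigma(t)$ with $\sigma(0)=y$ and $\db_{\phi(t)}\sigma(t)=0$ on $T$. Two deformations are \emph{equivalent} if their difference is $\db_{\phi(t)}$-exact for each $t\in T$. A class is \emph{unobstructed} if it has a deformation on $B$ for every $\pi$ with smooth base.

Fix Hermitian metrics, let $G$ be the Green operator, and let $\cH^q$ be the space of harmonic $E$-valued $(0,q)$-forms. A deformation is \emph{canonical} if $\sigma=y+\db^*G\langle\phi|\sigma\rangle$. For $y\in\cH^q$ we denote the solution of this equation by $\kappa(t)y$. The main theorem of \cite{Xia22} attaches to each subspace $V\subseteq\cH^q$ the largest analytic set $B(V)\subseteq B$ on which the canonical deformations of the elements of $V$ exist. Xia also shows that $\dim H^q(X_t,E_t)$ is constant if and only if $B(\cH^q)=B(\cH^{q-1})=B$.

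Two problems are left open there. The first is to understand deformations which are not canonical, and the dependence on the metric. The second is to decide when $B(\cH^q)=B$ for bundles other than the bundles of $p$-forms, in particular on Calabi--Yau manifolds. The first has the following answer (see Theorem~\ref{thm-complete}).

\begin{theorem}\label{thm-complete-0}
There are linear maps $D^q(t):\cH^q\to\cH^{q+1}$, holomorphic in $t$, such that the following holds for every complex subspace $T\subseteq B$ through $0$.
\begin{itemize}
\item[$(i)$] Up to equivalence, the deformations on $T$ of the class of $y\in\cH^q$ are the families $\kappa(t)a(t)$, where $a(t)\in\cH^q$ is holomorphic, $a(0)=y$, and $D^qa=0$ on $T$. Two of them are equivalent if and only if $a(t)-a'(t)\in\im D^{q-1}(t)$ for all $t\in T$.
\item[$(ii)$] All classes in $H^q(X,E)$ have deformations on $T$ if and only if $T$ is contained in the complex subspace $B^q(E):=\{D^q=0\}$ of $B$. This subspace is independent of the metrics, and its underlying set is $B(\cH^q)$.
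\item[$(iii)$] If $T$ is reduced, then $\dim H^q(X_t,E_t)$ is constant on $T$ if and only if all classes in $H^q(X,E)$ and $H^{q-1}(X,E)$ have deformations on $T$.
\end{itemize}
\end{theorem}

The maps $D^q$ are an explicit form of Grauert's finite complex, and we obtain them from the homological perturbation lemma. Over a polydisc, a version of $(iii)$ in terms of formal obstruction maps is in \cite{Ye08,CS19}. For a single class the analogue of $(ii)$ fails, and the equivalence class of its canonical deformation does depend on the metric; see Section~\ref{sec-examples}.

Our main result solves the second problem for Calabi--Yau manifolds. By a \emph{Calabi--Yau $n$-fold} we mean a simply connected compact K\"ahler manifold of dimension $n\geq3$ with trivial canonical bundle and $H^j(X,\cO_X)=0$ for $0<j<n$. Its Ricci-flat K\"ahler metrics have holonomy $SU(n)$~\cite{Bea83}. The irreducible tensor bundles are the Schur powers $\Sch_\lambda\Omega_X$, where $\lambda=(\lambda_1\geq\dots\geq\lambda_n)\in\Z^n$. Up to a power of $K_X$, those with $\lambda_1-\lambda_n\leq1$ are the bundles $\Omega^p_X$.

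\begin{theorem}[see Theorems \ref{thm-obstructed} and \ref{thm-CY-unobstructed}]\label{thm-main-0}
Let $n\geq3$ and $0\leq q\leq n$. The classes in $H^q(X,\Sch_\lambda\Omega_X)$ are unobstructed for every Calabi--Yau $n$-fold $X$ if and only if
\begin{equation}\label{eq-list}
\lambda_1-\lambda_n\leq1\qquad\text{or}\qquad q\in\{0,\,n-1,\,n\}.
\end{equation}
More precisely:
\begin{itemize}
\item[$(i)$] If \eqref{eq-list} holds, then $B^q(\Sch_\lambda\Omega)=B$ for every small deformation of a Calabi--Yau $n$-fold.
\item[$(ii)$] For each $1\leq q\leq n-2$ there is a projective family of Calabi--Yau $n$-folds over a disc for which $B^q(\Sch_\lambda\Omega)$ is the reduced point $0$, simultaneously for all $\lambda$ with $\lambda_1-\lambda_n\geq2$.
\end{itemize}
\end{theorem}

Combining this with Theorem~\ref{thm-complete-0}\,$(iii)$, we get:

\begin{corollary}\label{cor-dim}
The number $\dim H^q(X,\Sch_\lambda\Omega_X)$ is a deformation invariant of Calabi--Yau $n$-folds if and only if $\lambda_1-\lambda_n\leq1$ or $q\in\{0,n\}$.
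\end{corollary}

The case of $H^1(X,T_X\otimes\Omega_X)$ is a question of Huybrechts~\cite{Huy95}, which is taken up in \cite{CS19} and in the last section of \cite{Xia22}. For threefolds, jumps of this particular number have been found in the physics literature; see \cite{BHP90,AMP12}. These are the closest earlier results known to us. Theorem~\ref{thm-main-0} treats every dimension, every degree and every tensor bundle. Outside the Calabi--Yau setting, $\dim H^0(X,S^m\Omega_X)$ can jump for every $m\geq2$~\cite{Bro16}, while the plurigenera are constant in projective families~\cite{Siu02} and, according to the recent preprints \cite{LPWZ26,HL26}, in K\"ahler families.

The proof of $(ii)$ has two steps. First, suppose that $X$ contains two ruled divisors meeting along a manifold $Z$, as in the resolution of a family of $A_2$ singularities. We show that $H^q(X,\Sch_\lambda\Omega_X)$ maps onto the $(q-1)$-st cohomology of a tensor bundle on $Z$ twisted by $L^{\lambda_1-\lambda_n-1}$, where $L$ is the conormal bundle of one of the divisors. Second, we construct toric hypersurfaces in which $Z$ is the product of an elliptic curve and $(\PP^1)^{n-3}$, and $L$ moves in the Picard variety of the curve. The twist disappears exactly when $\lambda_1-\lambda_n=1$, which is why the Hodge numbers are not affected.

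The other Ricci-flat K\"ahler manifolds behave in the opposite way. Recall that a compact K\"ahler manifold with $c_1=0$ in real cohomology has a finite \'etale cover which is a product of a torus, irreducible hyperk\"ahler manifolds and Calabi--Yau manifolds~\cite{Bea83}.

\begin{theorem}[=Theorem \ref{thm-HK}]\label{thm-HK-0}
Let $X$ be a compact K\"ahler manifold with $c_1(X)=0$ whose decomposition has no Calabi--Yau factor. Then $B^q(E)=B$ for every small deformation of $X$, every tensor bundle $E$ and every $q$.
\end{theorem}

This follows rather quickly from a theorem of Verbitsky~\cite{Ver96}, and may be known to experts.

\section{Arbitrary deformations and the obstruction locus}\label{sec-general}

\subsection{The deformed Dolbeault complex}
We write $\Sch_\lambda\Omega_X$ for the bundle associated with $\Omega_X$ by the irreducible representation of $GL_n$ of highest weight $\lambda$. A \emph{tensor bundle} is a finite direct sum of such bundles. This includes the tensor bundles of \cite{Xia22}. For a tensor bundle $E$ on $X$, we denote by $\cE$ the bundle on $\cX$ formed in the same way from $\Omega_{\cX/B}$.

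All base spaces are germs at $0$, possibly non-reduced. We embed $B$ in a polydisc on which $\phi(t)\in A^{0,1}(X,T_X)$ is holomorphic. We say that a holomorphic family of forms \emph{vanishes on} $T\subseteq B$ if its Taylor series is zero over $\cO_{T,0}/\mathfrak m^N$ for every $N$. For families in a finite-dimensional space this is the usual notion, by Krull's intersection theorem. For reduced $T$ it means vanishing at each point of $T$, as one sees by applying continuous linear forms. The Maurer--Cartan equation $\db\phi=\frac12[\phi,\phi]$ holds on $B$ in this sense.

If $\phi=\sum_j d\bar z^j\otimes\phi_j$ in holomorphic coordinates, then
\[
\langle\phi|\sigma\rangle=\sum_j d\bar z^j\wedge\mathcal L_{\phi_j}\sigma ,
\]
where $\bar z$ and $d\bar z$ are treated as constants in the Lie derivative. By \cite[Section 2]{Xia22}, $\db_\phi^2=0$ on $B$, and $\db_{\phi(t)}$ computes $H^\bullet(X_t,E_t)$ for $t\in B$. These constructions respect the decomposition into irreducible tensor bundles.

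We also use the standard infinitesimal version of this fact (compare \cite[Section 3]{CS19}). If $T\subseteq B$ is Artinian, then
\begin{equation}\label{eq-artin}
H^q\big(A^{0,\bullet}(X,E)\otimes\cO_T,\db_\phi\big)\cong H^q(\cX_T,\cE),
\end{equation}
compatibly with restriction to $X$. Indeed, $\phi$ is gauge equivalent to zero on small Stein open sets, so there $\db_\phi$ is conjugate to $\db$ by the exponential of a Lie derivative. The sheaves of forms therefore give a fine resolution of the kernel of $\db_\phi$ in degree zero. This kernel is glued from copies of $E\otimes\cO_T$ by the transition maps of $\cX_T$, so it is $\cE$.

\subsection{The complete family}
Let $\cH$ be the harmonic projection, and put $h=\db^*G$ and $\delta=\langle\phi(t)|$. Hodge theory gives
\begin{equation}\label{eq-hodge}
1-\cH=\db h+h\db,\qquad h^2=h\cH=\cH h=0 .
\end{equation}

\begin{lemma}\label{lem-HPL}
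For small $t$, the operators
\[
\kappa=(1-h\delta)^{-1}|_{\cH^\bullet},\qquad h_\phi=(1-h\delta)^{-1}h,\qquad \varpi=\cH(1+\delta h_\phi),\qquad D=-\cH\delta\kappa
\]
are defined on smooth forms and are holomorphic in $t$. On $B$ they satisfy
\begin{equation}\label{eq-HPL}
\begin{gathered}
D^2=0,\qquad \db_\phi\kappa=\kappa D,\qquad D\varpi=\varpi\db_\phi,\\
\varpi\kappa=1,\qquad 1-\kappa\varpi=\db_\phi h_\phi+h_\phi\db_\phi .
\end{gathered}
\end{equation}
\end{lemma}

\begin{proof}
The operator $h\delta$ is pseudodifferential of order zero, is holomorphic in $t$, and vanishes at $t=0$. On a small polydisc, $1-h\delta$ is thus elliptic and invertible on $L^2$. By elliptic regularity it is invertible on every Sobolev space of positive order, with inverse holomorphic in $t$. This proves the first assertion.

The homological perturbation lemma \cite{Gug72,Cra04} states that \eqref{eq-hodge}, the equation $(\db-\delta)^2=0$ and the invertibility of $1-h\delta$ together imply \eqref{eq-HPL}. We apply it over each ring $\cO_{B,0}/\mathfrak m^N$ and at each point of $B$.
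\end{proof}

\begin{definition}
Let $D^q$ be the restriction of $D$ to $\cH^q$. We denote by $B^q(E)$ the complex subspace of $B$ defined by the entries of $D^q$, and we put $v^q_t=\rank D^q(t)$ for $t\in B$.
\end{definition}

\begin{theorem}\label{thm-complete}
Let $T\subseteq B$ be a complex subspace through $0$, and let $y\in A^{0,q}(X,E)$ be $\db$-closed.
\begin{itemize}
\item[$(i)$] Every deformation of $y$ on $T$ has the form $\kappa a+\db_\phi x$ on $T$, where $a(t)\in\cH^q$ and $x(t)$ are holomorphic, $a(0)=\cH y$, and $D^qa=0$ on $T$. Every such $a$ occurs. Two deformations are equivalent if and only if $a(t)-a'(t)\in\im D^{q-1}(t)$ for all $t\in T$.
\item[$(ii)$] The following are equivalent:
\begin{itemize}
\item[$(a)$] $T\subseteq B^q(E)$;
\item[$(b)$] every class in $H^q(X,E)$ has a deformation on $T$;
\item[$(c)$] $H^q(\cX_{T'},\cE)\to H^q(X,E)$ is onto for every Artinian $T'\subseteq T$.
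\end{itemize}
The space $B^q(E)$ depends neither on the metrics nor on the choice of $\phi$, and it commutes with base change. Its underlying set is $B(\cH^q)$.
\item[$(iii)$] For $t\in B$ we have
\begin{equation}\label{eq-jump}
\dim H^q(X,E)-\dim H^q(X_t,E_t)=v^q_t+v^{q-1}_t .
\end{equation}
If $B$ is a disc and $t\neq0$ is small, then $v^q_t$ is the codimension in $H^q(X,E)$ of the space of classes which have a deformation on $B$.
\end{itemize}
\end{theorem}

\begin{proof}
For $(i)$, let $\sigma$ be a deformation of $y$, and put $a=\varpi\sigma$ and $x=h_\phi\sigma$. Then $a(0)=\cH y$, and \eqref{eq-HPL} gives $Da=0$ and $\sigma=\kappa a+\db_\phi x$ on $T$. Conversely, given $a$, the family $\kappa a+\db_\phi hy$ is $\db_\phi$-closed on $T$, and its value at $0$ is $\cH y+\db hy=y$. The last assertion holds because $\kappa(t)$ is a homotopy equivalence for each $t\in B$.

For $(ii)$, $(a)$ implies $(b)$ by taking $a$ constant. Assume $(b)$ and apply $(i)$ to a basis of $\cH^q$. We get a holomorphic matrix $M(t)$ with $M(0)=1$ and $D^qM=0$ on $T$. As $M$ is invertible, $(a)$ follows. For Artinian $T$, conditions $(b)$ and $(c)$ agree by \eqref{eq-artin}. By Krull's theorem, $(a)$ holds for $T$ if and only if it holds for all Artinian $T'\subseteq T$. So $(a)$ and $(c)$ are equivalent in general.

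Condition $(c)$ involves no choices. If the family is pulled back by a map $f$, we may use $\phi\circ f$, which replaces $D$ by $D\circ f$. Finally, $B(\cH^q)$ is by definition the set where $\cH\delta\kappa$ vanishes on $\cH^q$.

For $(iii)$, the complex $(\cH^\bullet,D(t))$ computes $H^\bullet(X_t,E_t)$, which gives \eqref{eq-jump}. Over a disc, the kernel of $D^q$ on $\cH^q\otimes\C\{t\}$ is a direct summand, since the image is free. Its corank is the generic rank of $D^q$. By $(i)$, its fiber at $0$ is the space of classes which have a deformation.
\end{proof}

Formula \eqref{eq-jump} is Xia's jump formula \cite[Theorem 1.2]{Xia22}. Together with $(ii)$, it gives Theorem~\ref{thm-complete-0}\,$(iii)$.

\section{Classes carried by a pair of ruled divisors}\label{sec-ruled}

In this section $X$ is a compact complex manifold of dimension $n\geq3$ with trivial canonical bundle, and
\[
E=\Sch_\lambda\Omega_X,\qquad \lambda=(m,\mu,0),\qquad m\geq1,\qquad \mu=(\lambda_2,\dots,\lambda_{n-1}).
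\]

\begin{definition}
A \emph{ruled pair} in $X$ consists of
\begin{itemize}
\item[1.] smooth divisors $P_1,P_2\subset X$ meeting transversally along a connected manifold $Z$;
\item[2.] for $j=1,2$, a $\PP^1$-bundle $\pi_j:P_j\to Z$ which is the identity on $Z$, and a section $Z_j\subset P_j$ of $\pi_j$ disjoint from $Z$.
\end{itemize}
We attach to it the bundles
\[
L=\cO_X(-P_1)|_Z,\qquad F=\Sch_\mu\Omega_Z\otimes L^{m-1}.
\]
A \emph{family of ruled pairs} in a family $\cX$ over a disc consists of the same data $\mathcal P_1,\mathcal P_2,\mathcal Z$ in $\cX$, with $\mathcal Z$ smooth over the disc. We then denote by $\mathcal F$ the bundle formed like $F$ from the relative cotangent bundle of $\mathcal Z$.
\end{definition}

We need a fact from linear algebra. Let $U$ be a vector space of dimension $n$, with a flag $J\subset H\subset U$ of subspaces of dimensions $1$ and $n-1$. Consider the invariants and coinvariants of $\Sch_\lambda U$ under the unipotent radical of the stabilizer of the flag. Since $\lambda_n=0$, they give maps
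\begin{equation}\label{eq-flag}
J^m\otimes\Sch_\mu(H/J)\hookrightarrow\Sch_\lambda U,\qquad
\Sch_\lambda U\twoheadrightarrow(U/H)^m\otimes\Sch_\mu(H/J),
\end{equation}
which are equivariant under the stabilizer. Hence they make sense for flags of vector bundles.

Suppose that $U=J_1\oplus U_0\oplus J_2$ with $\dim J_1=\dim J_2=1$. We call the flags $J_1\subset J_1\oplus U_0$ and $J_2\subset J_2\oplus U_0$ \emph{opposite}. The injection for the first flag followed by the surjection for the second is an isomorphism. Indeed, both maps single out the same irreducible summand of $\Sch_\lambda U$ under $GL(J_1)\times GL(U_0)\times GL(J_2)$, namely the one containing the highest weight vector.

\begin{proposition}\label{prop-surjection}
A ruled pair determines a surjection
\[
r:H^q(X,E)\longrightarrow H^{q-1}(Z,F)
\]
for every $q\geq1$. For a family of ruled pairs and an Artinian subspace $T$ of the disc at $0$, there is a map $r_T:H^q(\cX_T,\cE)\to H^{q-1}(\mathcal Z_T,\mathcal F)$ which is compatible with $r$ under restriction to the central fiber.
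\end{proposition}

\begin{proof}
On $P_j$ we have the flag $J_j\subset H_j\subset\Omega_X|_{P_j}$, where $J_j$ is the conormal bundle of $P_j$ and $H_j$ is the annihilator of the tangent bundle $T_{\pi_j}$ of the fibers. Thus
\[
H_j/J_j=\pi_j^*\Omega_Z,\qquad \Omega_X|_{P_j}/H_j=K_{\pi_j}.
\]
Since $T_X|_Z=T_{\pi_2}\oplus T_Z\oplus T_{\pi_1}$, the two flags are opposite along $Z$, and $J_1|_Z=K_{\pi_2}|_Z=L$.

By adjunction, $J_1$ has degree $2$ on the fibers of $\pi_1$. A line bundle on $P_j$ is determined by its degree on the fibers and its restriction to $Z$. Therefore
\[
J_1\cong\pi_1^*L\otimes\cO(2Z_1),\qquad K_{\pi_2}\cong\pi_2^*L\otimes\cO(-2Z_2).
\]
This gives homomorphisms
\begin{equation}\label{eq-two-maps}
\pi_1^*L\longrightarrow J_1,\qquad K_{\pi_2}\longrightarrow\pi_2^*L,
\end{equation}
which are isomorphisms along $Z$. Combining their $(m-1)$-st powers with \eqref{eq-flag}, we obtain
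\begin{align*}
\iota&:\ \pi_1^*F\longrightarrow J_1^{m-1}\otimes\pi_1^*\Sch_\mu\Omega_Z\longrightarrow E(P_1)|_{P_1},\\
\theta&:\ E|_{P_2}\longrightarrow K_{\pi_2}^m\otimes\pi_2^*\Sch_\mu\Omega_Z\longrightarrow K_{\pi_2}\otimes\pi_2^*F .
\end{align*}

We have $\cO(P_1)|_{P_2}=\cO(Z)$ and $K_{\pi_2}(Z)|_Z=\cO_Z$. So restriction to $P_2$ followed by $\theta$ gives a morphism of exact sequences
\[
\xymatrix@C=16pt{
0\ar[r]& E\ar[r]\ar[d]& E(P_1)\ar[r]\ar[d]& E(P_1)|_{P_1}\ar[r]\ar[d]^{\theta_Z}&0\\
0\ar[r]& K_{\pi_2}\otimes\pi_2^*F\ar[r]& K_{\pi_2}(Z)\otimes\pi_2^*F\ar[r]& F\ar[r]&0 .}
\]
Denote the coboundary maps of the two rows by $\partial_1$ and $\partial_2$. The bundle $K_{\pi_2}(Z)$ has degree $-1$ on the fibers, so the middle term of the second row has no cohomology. Hence
\[
\partial_2:H^{q-1}(Z,F)\longrightarrow H^q(P_2,K_{\pi_2}\otimes\pi_2^*F)
\]
is an isomorphism. We define $r(\sigma)=\partial_2^{-1}\theta(\sigma|_{P_2})$.

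For $c\in H^{q-1}(Z,F)$, the naturality of coboundary maps gives
\[
r\big(\partial_1\,\iota\,\pi_1^*c\big)=(\theta_Z\circ\iota|_Z)(c).
\]
The endomorphism $\theta_Z\circ\iota|_Z$ of $F$ is invertible, because along $Z$ the flags are opposite and the maps \eqref{eq-two-maps} are isomorphisms. Thus $r$ is onto.

In a family, $\theta$ and the second row are defined on $\mathcal P_2$ in the same way, using relative cotangent bundles. After restriction to $T$, the middle term of that row still has no cohomology. The same formula then defines $r_T$.
\end{proof}

\begin{corollary}\label{cor-criterion}
Consider a family of ruled pairs over a disc with coordinate $s$, and let $T=\{s^2=0\}$. If $H^{q-1}(\mathcal Z_T,\mathcal F)\to H^{q-1}(Z,F)$ is not onto, then $B^q(E)$ is the reduced point $0$.
\end{corollary}

\begin{proof}
By Proposition~\ref{prop-surjection}, $H^q(\cX_T,\cE)\to H^q(X,E)$ is not onto. By Theorem~\ref{thm-complete}\,$(ii)$, the ideal of $B^q(E)$ is not contained in $(s^2)$. As $D(0)=0$, this ideal is $(s)$.
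\end{proof}

\section{Obstructed deformations on Calabi--Yau manifolds}\label{sec-obstructed}

Fix $n\geq3$ and $1\leq q\leq n-2$. Our examples are anticanonical hypersurfaces in toric varieties, as in Batyrev's construction~\cite{Bat94}. The facts on toric varieties used below can be found in \cite{CLS11}.

\subsection{A toric bundle}
Let $\Pi\subset\mathbb R^2$ be the triangle with vertices $(-1,-1)$, $(2,-1)$ and $(-1,2)$. Number its nine boundary lattice points cyclically as $\rho_j$, $j\in\Z/9$, in such a way that
\[
\rho_0=(-1,-1),\qquad\rho_1=(0,-1),\qquad\rho_2=(1,-1),\qquad\rho_3=(2,-1).
\]
Any two consecutive ones form a basis of $\Z^2$, so they define a smooth projective toric surface $S$. For $1\leq i\leq n-1$, define $\tau_i=\alpha_i\rho_1+\beta_i\rho_2$ by the following table.
\begin{center}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|c|c|c|}
\hline
$i$ & $(\alpha_i,\beta_i)$ & $\tau_i/2$\\
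\hline
$1$ & $(2,-2)$ & $(-1,0)$\\
\hline
$2$ & $(-2,2)$ & $(1,0)$\\
\hline
$3\leq i\leq q+1$ & $(-2,4)$ & $\rho_3$\\
\hline
$q+2\leq i\leq n-1$ & $(4,-2)$ & $\rho_0$\\
\hline
\end{tabular}
\end{center}
The last two rows account for $q-1$ and $n-2-q$ indices, and either may be empty. In all cases $\tau_i/2\in\Pi$.

Let $N=\Z^2\oplus\Z e_1\oplus\dots\oplus\Z e_{n-1}$, and put $e_i^+=e_i$ and $e_i^-=\tau_i-e_i$. Let $W$ be the toric variety whose maximal cones are
\[
\langle\rho_j,\rho_{j+1},e_1^{\pm},\dots,e_{n-1}^{\pm}\rangle ,
\]
for all $j$ and all choices of signs. It is a smooth projective variety of dimension $n+1$, and a locally trivial bundle over $(\PP^1)^{n-1}$ with fiber $S$.

Let $W_j\subset W$ be the divisor corresponding to $\rho_j$. It is a $\PP^1$-bundle over $(\PP^1)^{n-1}$, with the two disjoint sections $W_j\cap W_{j\pm1}$. We put $Q=W_1\cap W_2\cong(\PP^1)^{n-1}$.

\begin{lemma}\label{lem-toric}
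\begin{itemize}
\item[$(i)$] The line bundle $-K_W$ is globally generated and big.
\item[$(ii)$] For $j=1,2$, it has degree zero on the fibers of $W_j\to Q$.
\item[$(iii)$] We have $-K_W|_Q=\cO(2,2,0,\dots,0)$ and $\cO(-W_1)|_Q=\cO(\alpha_1,\dots,\alpha_{n-1})$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $u$ be the linear form which equals $1$ on the generators of a given maximal cone. Global generation means that $u\leq1$ on the generators of all rays. Since $\rho_j$ and $\rho_{j+1}$ lie on an edge of $\Pi$, we have $u\leq1$ on $\Pi$. Moreover $u(e_i^+)+u(e_i^-)=u(\tau_i)\leq2$, and one of the two terms equals $1$. So the other is at most $1$. The anticanonical polytope contains $0$ in its interior, so $-K_W$ is big. This proves $(i)$.

The degrees of the toric divisors on an invariant curve are the coefficients in the linear relation attached to the corresponding wall. For a fiber of $W_j\to Q$ with $j=1,2$, and for the $i$-th factor of $Q$, these relations are
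\[
\rho_{j-1}+\rho_{j+1}-2\rho_j=0,\qquad e_i^++e_i^--\alpha_i\rho_1-\beta_i\rho_2=0 .
\]
Hence $-K_W$ has degree $0$ on the first curve. On the second, $-K_W$ has degree $2-\alpha_i-\beta_i$ and $W_1$ has degree $-\alpha_i$. This proves $(ii)$ and $(iii)$.
\end{proof}

\begin{lemma}\label{lem-CY}
Every smooth $X\in|-K_W|$ is a Calabi--Yau $n$-fold.
\end{lemma}

\begin{proof}
By adjunction, $K_X$ is trivial. We have $H^j(W,\cO_W)=0$ for $j>0$ and $H^j(W,K_W)=0$ for $j\leq n$. The sequence $0\to K_W\to\cO_W\to\cO_X\to0$ then shows that $X$ is connected and that $H^j(X,\cO_X)=0$ for $0<j<n$.

We compute the fundamental group as in \cite{BK06}. All smooth members are diffeomorphic, so we may take $X$ general, and in particular transversal to all torus orbits. We use the following Lefschetz theorem \cite[Part II, 1.2]{GM88}: if a smooth connected variety of dimension at least $3$ maps to a projective space with finite fibers, then the inclusion of the preimage of a general hyperplane induces an isomorphism on $\pi_1$. By Lemma~\ref{lem-toric}\,$(i)$, this applies to the anticanonical map on the open torus $\mathbb T\subset W$. Hence $\pi_1(X\cap\mathbb T)=\pi_1(\mathbb T)=N$, and this group maps onto $\pi_1(X)$.

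If $X$ meets the toric divisor of a ray, then the generator of that ray is represented by a small loop in $X$ around the divisor. So it is trivial in $\pi_1(X)$. Now $X$ meets $W_1$ and $W_2$, because $-K_W$ is nontrivial on $Q$. It meets the divisor of each $e_i$, because this divisor contains a fiber $S$, on which $-K_W$ is nontrivial. As $\rho_1,\rho_2,e_1,\dots,e_{n-1}$ generate $N$, we get $\pi_1(X)=0$.
\end{proof}

\subsection{The family}
Let $C$ be an elliptic curve and $M$ a line bundle of degree $2$ on $C$. Let $s\mapsto\epsilon_s$ be an open embedding of a small disc $\Delta$ into $\operatorname{Pic}^0(C)$ such that $\epsilon_0$ has order $2$. The pencils $|M\otimes\epsilon_s|$ and $|M|$ define maps
\[
C\longrightarrow\PP^1\times\PP^1,
\]
which we take holomorphic in $s$. The two pencils are distinct, so each map is birational onto a curve $C_s$ of bidegree $(2,2)$. As $C_s$ has arithmetic genus one, the map is an embedding. By choosing general bases of the pencils, we arrange that $C_0$ is transversal to all torus orbits of $\PP^1\times\PP^1$. In particular it avoids the four fixed points. Let $f_s$ be an equation of $C_s$, holomorphic in $s$.

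Write $H^0(W,-K_W)=\Gamma\oplus\Gamma'$, where $\Gamma'$ is spanned by the monomials vanishing on $Q$ and $\Gamma$ by the other monomials. Since $-K_W$ is globally generated, the latter are the lattice points of a face of its polytope, and restriction gives an isomorphism
\[
\Gamma\cong H^0(Q,-K_W|_Q)=H^0\big(\PP^1\times\PP^1,\cO(2,2)\big).
\]
We regard $f_s$ as an element of $\Gamma$, choose a general $g\in\Gamma'$, and set
\[
X_s=\{f_s+g=0\}\subset W .
\]

\begin{lemma}\label{lem-family}
After shrinking $\Delta$, the $X_s$ form a smooth family $\cX$ of Calabi--Yau $n$-folds, and $K_{\cX/\Delta}$ is trivial. The divisors $X_s\cap W_1$ and $X_s\cap W_2$ form a family of ruled pairs, with
\[
\mathcal Z\cong C\times(\PP^1)^{n-3}\times\Delta,\qquad L_s\cong\epsilon_s^{2}\boxtimes\cO(\alpha_3,\dots,\alpha_{n-1}).
\]
\end{lemma}

\begin{proof}
We show that $X_0$ is transversal to every torus orbit $O\subset W$. If some monomial of $\Gamma'$ is nonzero on $O$, then it vanishes nowhere on $O$, and transversality for general $g$ follows from Bertini's theorem.

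Otherwise all of $\Gamma'$ vanishes on $O$. Let $\psi$ be the anticanonical morphism of $W$. The orbits in $\psi(W)$ correspond to the faces of the polytope, and the monomials which are nonzero on an orbit are those of its face. Hence $\psi(O)$ is an orbit in $\psi(Q)$, which is $\PP^1\times\PP^1$ embedded by $\cO(2,2)$. The map $O\to\psi(O)$ is equivariant, hence a submersion, and $X_0\cap O$ is the preimage of $C_0$. Transversality follows from that of $C_0$.

Thus $X_0$ is smooth, and so is $X_s$ for small $s$. Lemma~\ref{lem-CY} and adjunction give the first assertion.

By construction, $X_s\cap Q=C_s\times(\PP^1)^{n-3}$ as a scheme. By Lemma~\ref{lem-toric}\,$(ii)$, the restriction of $f_s+g$ to $W_j$ is pulled back from $Q$ for $j=1,2$. So $X_s\cap W_j$ is the restriction of the $\PP^1$-bundle $W_j\to Q$ to $X_s\cap Q$. These two divisors of $X_s$ meet transversally, since their intersection is smooth of codimension two. The second sections are cut out by $W_0$ and $W_3$. Finally, Lemma~\ref{lem-toric}\,$(iii)$ gives the formula for $L_s$, because $\cO(2,-2)$ pulls back to $(M\otimes\epsilon_s)^2\otimes M^{-2}=\epsilon_s^2$ on $C$.
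\end{proof}

\subsection{The obstruction}

\begin{theorem}\label{thm-obstructed}
For the family of Lemma~\ref{lem-family}, the space $B^q(\Sch_\lambda\Omega)$ is the reduced point $0$ whenever $\lambda_1-\lambda_n\geq2$. In particular, some class in $H^q(X_0,\Sch_\lambda\Omega)$ has no deformation on $\Delta$, and for small $s\neq0$ we have
\[
\dim H^j(X_s,\Sch_\lambda\Omega_{X_s})<\dim H^j(X_0,\Sch_\lambda\Omega_{X_0}),\qquad j=q,\ q+1 .
\]
\end{theorem}

\begin{proof}
As $K_{\cX/\Delta}$ is trivial, we may assume that $\lambda=(m,\mu,0)$ with $m\geq2$. The cotangent bundle of $Z=C\times(\PP^1)^{n-3}$ is a direct sum of line bundles, and $K_C$ is trivial. Decomposing into weight spaces, we see that $\Sch_\mu\Omega_Z$ is a direct sum of line bundles
\[
\cO_C\boxtimes\cO(-2\nu_3,\dots,-2\nu_{n-1}),\qquad 0\leq\nu_i\leq m .
\]
Therefore $F_s=\epsilon_s^{2m-2}\boxtimes R$. Here $R$ does not depend on $s$, and is a nonzero direct sum of line bundles on $(\PP^1)^{n-3}$ of multidegrees
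\[
d_i=(m-1)\alpha_i-2\nu_i,\qquad 3\leq i\leq n-1 .
\]
For the $q-1$ indices with $\alpha_i=-2$, we have $d_i\leq-2(m-1)\leq-2$. For the others $\alpha_i=4$, and $d_i\geq4(m-1)-2m=2m-4\geq0$. So the cohomology of $R$ is nonzero and is concentrated in degree $q-1$.

Let $T=\{s^2=0\}$. By the K\"unneth formula, the map $H^{q-1}(\mathcal Z_T,\mathcal F)\to H^{q-1}(Z,F_0)$ is the tensor product of the identity of $H^{q-1}(R)$ with
\[
H^0(C\times T,\epsilon^{2m-2})\longrightarrow H^0(C,\epsilon_0^{2m-2})=H^0(C,\cO_C)=\C .
\]
A preimage of $1$ would trivialize $\epsilon^{2m-2}$ on $C\times T$. This is impossible, because the map $s\mapsto\epsilon_s^{2m-2}\in\operatorname{Pic}^0(C)$ has nonzero derivative. Corollary~\ref{cor-criterion} now gives the first assertion. The others follow from Theorem~\ref{thm-complete}.
\end{proof}

\begin{remark}
The proof applies at every $s\in\Delta$ for which $\epsilon_s^{2m-2}$ is trivial. Torsion points are dense in $\operatorname{Pic}^0(C)$. So the points at which $\dim H^q(X_s,S^m\Omega_{X_s})$ jumps for some $m$ are dense in $\Delta$.
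\end{remark}

Theorem~\ref{thm-obstructed} also shows that the loci $B^q(E)$ can be arbitrary, even for Ricci-flat manifolds.

\begin{corollary}\label{cor-germs}
Let $(B,0)$ be a germ of a complex space, and let $B'\subseteq B$ be a closed complex subspace through $0$. There is a family over $B$ of simply connected projective manifolds with trivial canonical bundle such that $B^1(T_X\otimes\Omega_X)=B'$.
\end{corollary}

\begin{proof}
Let $b_1,\dots,b_k$ generate the ideal of $B'$. Take the family $X_s$ above with $n=3$ and $q=1$, and consider the products $X_{b_1(t)}\times\dots\times X_{b_k(t)}$. This family is trivial over $B'$, so $B'\subseteq B^1(T_X\otimes\Omega_X)$.

Over an Artinian base, the group $H^1(\Sch_{(1,0,-1)}\Omega)$ of each factor is a direct summand of the group $H^1(T_X\otimes\Omega_X)$ of the product, by the K\"unneth formula. By Theorems~\ref{thm-complete}\,$(ii)$ and~\ref{thm-obstructed}, each $b_i$ therefore vanishes on $B^1(T_X\otimes\Omega_X)$.
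\end{proof}

\section{Unobstructed deformations on Ricci-flat manifolds}\label{sec-unobstructed}

The Kuranishi space of a compact K\"ahler manifold with $c_1=0$ is smooth, by the Bogomolov--Tian--Todorov theorem; see \cite{Ran92} for torsion canonical bundles. Every small deformation is a pullback of the Kuranishi family, and $B^q(E)$ commutes with base change. By \eqref{eq-jump}, we thus have $B^q(E)=B$ for all $B$ and all $q$ as soon as the dimensions of the groups $H^q(X_t,E_t)$ are constant on the Kuranishi space.

\begin{theorem}\label{thm-CY-unobstructed}
Let $X$ be a Calabi--Yau $n$-fold, and assume \eqref{eq-list}. Then $B^q(\Sch_\lambda\Omega)=B$ for every small deformation of $X$.
\end{theorem}

\begin{proof}
Small deformations of $X$ are K\"ahler and have trivial canonical bundle. If $\lambda_1-\lambda_n\leq1$, the dimensions in question are therefore Hodge numbers, and these are constant.

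Otherwise $\Sch_\lambda\C^n$ and its dual are nontrivial irreducible representations of $SU(n)$. By Bochner's principle, holomorphic tensors are parallel for a Ricci-flat K\"ahler metric~\cite{Bea83}. Hence $\Sch_\lambda\Omega_X$ and its dual have no sections. By Serre duality, $\cH^0=\cH^n=0$, so $D^0$, $D^{n-1}$ and $D^n$ vanish.
\end{proof}

Together with Theorem~\ref{thm-obstructed}, this proves Theorem~\ref{thm-main-0}.

\begin{theorem}\label{thm-HK}
Let $X$ be a compact K\"ahler manifold which has a finite \'etale cover by a product of a torus and irreducible hyperk\"ahler manifolds. Then $B^q(E)=B$ for every small deformation of $X$, every tensor bundle $E$ and every $q$.
\end{theorem}

\begin{proof}
Assume first that $X$ is irreducible hyperk\"ahler, with complex structure $I$. A K\"ahler class $\omega$ determines a hyperk\"ahler metric and a twistor sphere of complex structures $I'$. We use the following theorem of Verbitsky \cite[Section 8]{Ver96}: if a Hermitian bundle has a unitary connection whose curvature is of type $(1,1)$ for every $I'$, then the dimensions of the cohomology groups of the resulting holomorphic bundles do not depend on $I'$.

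A unit quaternion conjugating $I$ to $I'$ gives a parallel isometry between the holomorphic tangent bundles of $I$ and $I'$. So the tensor bundles $E_{I'}$ all come from one Hermitian bundle with connection. By Verbitsky's theorem, their cohomology has constant dimension.

The twistor family defines a germ of a curve in the Kuranishi space. Its tangent vector is a nonzero multiple of the image of $\omega$ under the isomorphism $H^1(X,\Omega_X)\cong H^1(X,T_X)$ given by the symplectic form \cite[Section 1]{Huy99}. By \eqref{eq-jump}, every entry of $D$ vanishes on this curve. Suppose that some entry is not identically zero. Its homogeneous part of lowest degree is then a nonzero polynomial on $H^{1,1}(X)$ which vanishes on the K\"ahler cone. This is impossible, since the K\"ahler cone is open in $H^{1,1}(X,\mathbb R)$. Hence $D=0$.

Next let $X$ be a product of a torus and irreducible hyperk\"ahler manifolds $Y_i$. Since $H^0(Y_i,T_{Y_i})=H^1(Y_i,\cO)=0$, the space $H^1(X,T_X)$ is the direct sum of the corresponding spaces for the factors. The product of the Kuranishi families of the factors has smooth base and bijective Kodaira--Spencer map, so it is complete. On a product, a tensor bundle is a direct sum of exterior tensor products of tensor bundles. On a torus, tensor bundles are trivial. The K\"unneth formula and the first case show that all dimensions are constant.

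In general, the finite \'etale cover extends to a family of covers $\widetilde X_t\to X_t$. The direct image of the tensor bundle of $\widetilde X_t$ splits as $E_t\oplus E_t'$, holomorphically in $t$. The dimensions of $H^q(X_t,E_t)$ and $H^q(X_t,E'_t)$ are upper semicontinuous and have constant sum. So both are constant.
\end{proof}

\section{Examples on the Iwasawa manifold}\label{sec-examples}

Theorem~\ref{thm-complete}\,$(ii)$ concerns all classes of a given degree together. We now show what can happen for a single class, using a part of Nakamura's family~\cite{Nak75}, which is also studied in \cite[Section 7]{Xia22}.

Let $X$ be the Iwasawa manifold. It has a holomorphic coframe $\varphi^1,\varphi^2,\varphi^3$ with $d\varphi^1=d\varphi^2=0$ and $d\varphi^3=-\varphi^{12}$, where $\varphi^{ij}=\varphi^i\wedge\varphi^j$. Let $\theta_1,\theta_2,\theta_3$ be the dual frame. Unless stated otherwise, we use the metric for which the coframe is unitary. The harmonic $(0,1)$-forms are spanned by $\bar\varphi^1,\bar\varphi^2$, and the harmonic $(0,2)$-forms by $\bar\varphi^{13},\bar\varphi^{23}$. Consider
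\[
\phi(t)=\bar\varphi^1\otimes(t_1\theta_1+t_2\theta_2).
\]
The derivation $\delta=\langle\phi(t)|$ kills $\varphi^1$, $\varphi^2$ and all $\bar\varphi^i$, and
\[
\delta\varphi^3=\bar\varphi^1\otimes(t_2\varphi^1-t_1\varphi^2).
\]

\begin{example}
\emph{There need not be a largest subspace on which a given class has a deformation.} For $E=\Omega^2_X$ we have
\[
D^0(a\varphi^{13}+b\varphi^{23}+c\varphi^{12})=(t_1a+t_2b)\,\bar\varphi^1\otimes\varphi^{12}.
\]
The canonical deformation of $\varphi^{13}$ exists only on the line $t_1=0$. But for each $\gamma\in\C$, the family $\varphi^{13}-\gamma t_2\varphi^{23}$ is a deformation of $\varphi^{13}$ on the parabola $t_1=\gamma t_2^2$. The only subspace containing all these parabolas is the plane. On the plane there is no deformation, because $t_1a+t_2b=0$ forces $a(0)=0$.
\end{example}

In the next two examples, $E=\Omega_X$, $t_2=0$ and $t=t_1$.

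\begin{example}\label{ex-metric}
\emph{The equivalence class of the canonical deformation depends on the metric.} Let $y=\bar\varphi^2\otimes\varphi^3$. For $c\in\{0,1\}$, use the metric for which $\varphi^1$, $\varphi^2$ and $\psi_c=\varphi^3+c\varphi^2$ form a unitary coframe. Then
\[
\delta y=-t\,\bar\varphi^{12}\otimes\varphi^2=\db(t\,\bar\psi_c\otimes\varphi^2).
\]
The form $\bar\psi_c\otimes\varphi^2$ is killed by $\delta$, and it is a multiple of $\db^*(\bar\varphi^{12}\otimes\varphi^2)$. So the canonical deformation of $y$ is $y+t\,\bar\psi_c\otimes\varphi^2$.

The two deformations differ by $t\,\bar\varphi^2\otimes\varphi^2=\kappa(t\,\bar\varphi^2\otimes\varphi^2)$. For $t\neq0$, the image of $D^0(t)$ is spanned by $\bar\varphi^1\otimes\varphi^2$. By Theorem~\ref{thm-complete}\,$(i)$, the deformations are not equivalent. This answers a question in the introduction of \cite{Xia22} in the negative.
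\end{example}

\begin{example}
\emph{It also depends on the representative.} Let $x=\bar\varphi^3\otimes\varphi^3$ and $y=\db x=-\bar\varphi^{12}\otimes\varphi^3$. As $\delta y=0$, the canonical deformation of $y$ is the constant family $y$. We have
\[
y=\db_\phi x+\delta x=\db_\phi x-\kappa(t\,\bar\varphi^{13}\otimes\varphi^2).
\]
Moreover $D^1=0$: the form $\bar\varphi^2\otimes\varphi^3$ was treated in Example~\ref{ex-metric}, and $\delta$ kills the other five basis elements of $\cH^1$. Hence $y$ is not $\db_{\phi(t)}$-exact for $t\neq0$, although it is $\db$-exact.

So the equivalence asserted in \cite[Theorem 1.1\,(iii)]{Xia22} can fail for non-harmonic representatives. We have not used that assertion. By Theorem~\ref{thm-complete}\,$(i)$, the set of equivalence classes of all deformations is independent of the representative.
\end{example}

\section{Concluding remarks}

Theorem~\ref{thm-main-0} concerns the class of all Calabi--Yau $n$-folds. It does not say which groups jump within a given deformation class. Our construction needs ruled divisors, so it gives no information in Picard number one.

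The manifolds in Corollary~\ref{cor-germs} are products, and their dimension grows with the number of equations. By base change, Theorem~\ref{thm-obstructed} realizes every subspace defined by one equation as $B^q(\Sch_\lambda\Omega)$ for a family of Calabi--Yau $n$-folds, whenever \eqref{eq-list} fails. We do not know which other subspaces occur for fixed $n$.

\end{document}
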